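\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem*{Def}{Definition}

\begin{document}

\title{Semisimple Quantum Cohomology and the Brauer Group}
\author{Claude}
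\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum cohomology of the Artin--Mumford threefold is
generically semisimple on one connected component of its parameter space and
nowhere semisimple on the other. This threefold is not stably rational and has
no full exceptional collection. So if torsion curve classes are kept, the
existence of semisimple points does not imply the conclusion of Dubrovin's
conjecture. On the component of the identity, we show that a threefold
birational to a conic bundle has semisimple quantum cohomology if and only if
it is rational with $b_3=0$.
\end{abstract}

\maketitle

\section{Introduction}

Dubrovin's conjecture \cite{Du} predicts that a smooth projective variety $X$
has semisimple quantum cohomology exactly when $D^b(X)$ has a full exceptional
collection. It was first stated for Fano varieties. Bayer \cite{Ba} proved that
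semisimplicity survives the blow-up of a point and proposed to remove that
hypothesis. Iritani \cite{Ir} has since treated arbitrary smooth centres.

Together with Orlov's conjecture that a full exceptional collection forces
rationality, this would make semisimplicity a criterion for rationality. Lin,
Zhang and Zhang \cite{LZZ} recently found fourfolds with a full exceptional
collection and non-zero Brauer group, and they announce that one of them has
semisimple quantum cohomology. The two sides of Dubrovin's conjecture still
agree in that example. On a rationally connected threefold, by contrast, a
non-zero Brauer class excludes a full exceptional collection.

The Brauer group also enters quantum cohomology directly. Gromov--Witten
invariants are indexed by $H_2(X,\Z)$, so the parameters of the small quantum
product lie in
\[
\Hom(H_2(X,\Z),\C^*)=H^2(X,\C^*).
\]
If $X$ is rationally connected, the group of connected components of this space
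is $\Br(X)$. Dividing $H_2$ by its torsion, as is done in \cite{Ba,LZZ}, keeps
only the component of the identity.

Our main result, Theorem \ref{main}, shows that the other components can behave
quite differently:
\emph{The Artin--Mumford threefold has generically semisimple quantum
cohomology on the component of its non-zero Brauer class.}
It is thus a threefold with semisimple points, even in small quantum
cohomology, which has no full exceptional collection and is not stably
rational. The reason is enumerative. The conics through two general points come
with signs, and there are more positive than negative ones.

Theorem \ref{conic} determines all threefolds birational to a conic bundle
that are semisimple on the component of the identity. They are the rational
ones with $b_3=0$, as the conjectures of Dubrovin and Orlov suggest. In
particular the Artin--Mumford threefold is not among them, so semisimplicity
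depends on the component.

We stress that Dubrovin's conjecture in the form of \cite{Ba}, with torsion
discarded, is neither proved nor refuted here. What fails is the version that
asks for a semisimple point anywhere in the full parameter space. In section
\ref{Dubrovin} we combine our theorems with a result of Addington and Elmanto
\cite{AE} to confirm, for this threefold, a version in which each component is
matched with the derived category twisted by its Brauer class.

\section{Definitions and Notations}\label{Defs}

Let $X$ be a smooth projective variety over $\C$. Fix a homogeneous basis
$(T_k)$ of $H^{\ev}(X,\C)$, and write $|T|=p$ for $T\in H^{2p}$. Let $x_k$ be
the coordinates dual to those $T_k$ with $|T_k|\neq1$, and put
$\tau=\sum x_kT_k$. We denote by $F_X$ the completed ring generated over $\C$
by the $x_k$ and by monomials $q^{\bar\beta}$, where $\bar\beta$ is the image
of an effective class $\beta$ in $H_2(X,\Z)/\text{torsion}$.

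A \emph{B-field} is a character $\eps\colon H_2(X,\Z)\to\C^*$. It defines a
product on $F_X\otimes H^{\ev}(X)$ by
\begin{equation}\label{product}
\int_X (a\circ b)\cup c=\sum_{\beta\in H_2(X,\Z)}\ \sum_{n\ge0}
\frac{\eps(\beta)\,q^{\bar\beta}}{n!}\,
\langle a,b,c,\tau^{\otimes n}\rangle_\beta ,
\end{equation}
where $\langle\dots\rangle_\beta$ are the genus zero Gromov--Witten invariants.
The product is associative, since the splitting axiom holds for integral
homology classes. Setting $\tau=0$ gives the \emph{small} product. Two
B-fields that agree on the torsion of $H_2(X,\Z)$ give products that differ by
a rescaling of the $q^{\bar\beta}$. We call the product for $\eps=1$
\emph{ordinary}.

\begin{Def}
The \emph{generic algebra} of $(X,\eps)$ is the base change of
$(F_X\otimes H^{\ev}(X),\circ)$ to an algebraic closure of the fraction field
of $F_X$. We say that $(X,\eps)$ has \emph{generically semisimple} quantum
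cohomology if $X$ has no odd cohomology with complex coefficients and the
generic algebra is reduced.
\end{Def}

The generic algebra is reduced if and only if the discriminant of the trace
form is a non-zero element of $F_X$. So one semisimple specialization suffices,
and if the generic algebra is not reduced, no specialization is semisimple.

The space $H^{\ev}(X)$ acts on $F_X$ by derivations. A divisor class $D$ sends
$q^{\bar\beta}$ to $(D\cdot\beta)q^{\bar\beta}$, and the other $T_k$ act as
$\partial/\partial x_k$. The Euler field is
\[
\EE=c_1(X)+\sum(1-|T_k|)\,x_kT_k .
\]
Let $\mu$ be the operator $T\mapsto|T|\,T$. The dimension axiom and the
symmetry of the correlators give the usual identity
\begin{equation}\label{flat}
\partial_v(\EE\circ)=(v\circ)+[\,v\circ,\mu\,]\qquad(v\in H^{\ev}(X)).
\end{equation}

\section{Semisimple quantum cohomology and torsion}

\subsection{Motivation}

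Let $W=\C^4$, and let $\Lambda\subset\Sym^2W^\vee$ be a very general subspace
of dimension four. Consider the double cover of $\PP(\Lambda)$ given by
\[
V=\{(a,y)\in(\Lambda\setminus0)\times\C\mid y^2=\det a\}\,/\,
(a,y)\sim(ta,t^2y).
\]
Its singularities are ten nodes, lying over the quadrics of rank two. The
\emph{Artin--Mumford threefold} $X$ is the blow-up of $V$ at these nodes. It
is unirational, and $H^3(X,\Z)=\Z/2$, so it is not stably rational; see
\cite{AM}, \cite[section 6]{Be} and \cite[section 3.2]{AE}. Projection from a
node shows that it is birational to a conic bundle.

The torsion of $H_2(X,\Z)$ is therefore $\Z/2$, and up to rescaling $X$ has
two quantum products.

\begin{Thm}\label{main}
Let $X$ be the Artin--Mumford threefold, and let $\eps$ be a B-field that is
non-trivial on the torsion of $H_2(X,\Z)$. Then the quantum cohomology of
$(X,\eps)$ is generically semisimple. This already holds for the small
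product.
\end{Thm}

\begin{Thm}\label{conic}
Let $X$ be any smooth projective threefold birational to a conic bundle. The
ordinary quantum cohomology of $X$ is generically semisimple if and only if
$X$ is rational and $b_3(X)=0$. In particular, the ordinary quantum cohomology
of the Artin--Mumford threefold is nowhere semisimple.
\end{Thm}

The idea behind Theorem \ref{main} comes from string theory. Aspinwall and
Morrison \cite{AMG} argued, for Calabi--Yau double solids, that a torsion
B-field can make nodes behave like non-singular points; see also \cite{KKSS}.
Our proof begins as Bayer's does in \cite{Ba}, by splitting off idempotents
attached to the exceptional divisors at a boundary point of the parameter
space. A factor of rank four remains, and a signed count of conics shows that
it is semisimple. The proof of Theorem \ref{conic} uses factors of the generic
algebra as birational invariants, following Katzarkov, Kontsevich, Pantev and
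Yu \cite{KKPY}.

\subsection{More notations}

Until the end of section \ref{proofmain}, $X$ is the Artin--Mumford threefold.
Let $H$ be the pull-back of the hyperplane class of $\PP(\Lambda)$, and let
$E_1,\dots,E_{10}$ be the exceptional divisors. Each $E_i$ is a quadric
$\PP^1\times\PP^1$ with normal bundle $\OO(-1,-1)$. We write $\ell_i,\ell_i'$
for the classes of its two rulings. Then
\[
c_1(X)=2H-\sum E_i,\qquad H^3=E_i^3=2\,\pt .
\]
One has $b_2(X)=11$ and $b_1(X)=b_3(X)=0$ (see the references above), so the
$24$ classes $1,H,E_i,H^2,E_i^2,\pt$ form a basis of $H^*(X,\C)$. The covering
involution $\iota$ fixes all of them, and it exchanges $\ell_i$ and $\ell_i'$.

Let $V^\circ=X\setminus\bigcup E_i$ be the smooth locus of $V$. Identify the
space $\C^2\otimes\C^2$ of $2\times2$ matrices with $\C^4$ in such a way that
the determinant becomes the sum of squares. The image of $\GL_2\times\GL_2$ in
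$\GL_4$ is then $G=\C^*\cdot\SO(4)$. Put
\[
Z=\{M\in\Hom(W,\C^4)\mid M^tM\in\Lambda,\ \operatorname{rk}(M^tM)\ge3\}.
\]
The map $Z\to V^\circ$, $M\mapsto(M^tM,\det M)$, is a principal $G$-bundle.
Indeed, \'etale locally on $V^\circ$ we have
$a=Q^t\operatorname{diag}(1,1,1,y^2)Q$ with $\det Q=1$, which gives the section
$\operatorname{diag}(1,1,1,y)Q$; and $\SO(4)$ acts simply transitively on
orthonormal triples.

Let $\VV$ be the associated vector bundle of rank four. It carries a
non-degenerate quadratic form with values in $\OO(H)$, and a map
$W\otimes\OO\to\VV$ that pulls this form back to $a$. The two projections
$G\to\PGL_2$ give smooth $\PP^1$-fibrations $P$ and $P'$ over $V^\circ$, the
two rulings of the quadric. Transposition of $2\times2$ matrices lifts
$\iota$ to $Z$, so $\iota^*P\cong P'$.

As the $E_i$ are simply connected, the Gysin sequence gives
\[
H_2(X,\Z)=H_2(V^\circ,\Z)\oplus\bigoplus_i\Z\ell_i .
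\]
We define a B-field by $\eps(\ell_i)=1$ and by
$\eps(\beta)=(-1)^{w_2(P)\cdot\beta}$ for $\beta\in H_2(V^\circ,\Z)$.
Explicitly, if $\beta$ is represented by a map from a closed oriented surface
on which $P$ pulls back to $\PP(U)$, then $\eps(\beta)=(-1)^{\deg U}$.

\begin{Lem}\label{eps}
We have $\eps(\ell_i')=-1$, and for all $\beta\in H_2(X,\Z)$
\[
\eps(\iota_*\beta)=(-1)^{H\cdot\beta+c_1(X)\cdot\beta}\,\eps(\beta).
\]
\end{Lem}

\begin{proof}
Near a point of rank two, and in a suitable local frame of $W$, the family of
quadrics is $w_1w_2-\varphi(w_3,w_4)$, where the coefficients of the binary
form $\varphi$ are local coordinates on $\PP(\Lambda)$. A point of $V^\circ$
above it is an ordered factorization $\varphi=ll'$, up to
$(l,l')\sim(tl,t^{-1}l')$. So a punctured neighbourhood $N$ of the node is
homotopy equivalent to $(\C^2\setminus0)^2/\C^*$. The line bundle $L$
associated with this quotient generates $H^2(N,\Z)\cong\Z$.

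The quadric is the determinant of
$\left(\begin{smallmatrix}w_1&l\\ l'&w_2\end{smallmatrix}\right)$, and $t$ acts
on this matrix by conjugation with $\operatorname{diag}(t,1)$. Hence
$P|_N=\PP(\OO\oplus L)$, and $\eps$ is $-1$ on a generator of $H_2(N,\Z)$. Up
to homotopy $N$ is the circle bundle of $\OO(-1,-1)$ over $E_i$, so this
generator maps to $\pm(\ell_i-\ell_i')$. This proves the first assertion, and
the second one for $\beta=\ell_i$.

Over a closed oriented surface in $V^\circ$, the $G$-bundle lifts to
$\GL_2\times\GL_2$. There $\VV=U_1\otimes U_2$ with $P=\PP(U_1)$,
$P'=\PP(U_2)$ and $\deg U_1+\deg U_2=H\cdot\beta$. Since
$c_1(X)\cdot\beta=2H\cdot\beta$ is even, the formula holds on
$H_2(V^\circ,\Z)$ as well.
\end{proof}

The class $\ell_i-\ell_i'$ is orthogonal to $H$ and to all $E_j$, so it is
torsion. Hence it suffices to prove Theorem \ref{main} for this particular
$\eps$.

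\subsection{Conics through two points}

\begin{Prop}\label{count}
The number
$\displaystyle n_\eps=\sum_{H\cdot\beta=2}\eps(\beta)\,
\langle\pt,\pt\rangle_\beta$
is at least $4$.
\end{Prop}

\begin{proof}
Let $p_0=(a_0,y_0)$ and $p_\infty=(a_\infty,y_\infty)$ be points of $X$ such
that the triple $(\Lambda,p_0,p_\infty)$ is very general. We may equally think
of $p_0,p_\infty$ as chosen first, and of
$\Lambda/\langle a_0,a_\infty\rangle$ as a very general two-dimensional
subspace of $\Sym^2W^\vee/\langle a_0,a_\infty\rangle$. In a suitable basis,
\[
p_0=(1,1),\qquad p_\infty=(D^2,\det D),\qquad
D=\operatorname{diag}(d_1,\dots,d_4),
\]
with the $d_j^2$ distinct and non-zero. The quadrics $1$ and $D^2$ meet in a
smooth quartic curve, and so do $1$ and $D^{-2}$. In particular, neither pair
has a common line.

\smallskip
\emph{Step 1: the invariant is enumerative.}
Every rational curve through $p_0$ or $p_\infty$ is free, and every rational
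curve through both is very free \cite[II.3]{Ko}. A free curve of $H$-degree one
has anticanonical degree at least $2$. Thus it misses the $E_i$ and has trivial
normal bundle, and only finitely many such curves pass through $p_0$ or
$p_\infty$. Those through $p_\infty$ are disjoint from those through $p_0$, by
\cite[II.3.7]{Ko}.

Take a genus zero stable map of $H$-degree at most $2$ whose two marked points
go to $p_0$ and $p_\infty$. Its components of $H$-degree zero are contracted or
lie in the $E_i$. As its image is connected, the above shows that one component
maps birationally onto a curve of $H$-degree $2$ through both points. This
curve is very free, so it has anticanonical degree at least $4$ and misses the
$E_i$. Hence there are no other components. We call these curves
\emph{conics}. Being very free, each contributes $+1$ to
$\langle\pt,\pt\rangle_\beta$.

A conic $f\colon\PP^1\to V^\circ$ has a parametrization $(a(u,v),y(u,v))$ with
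\begin{equation}\label{param}
a(u,v)=a_0u^2+b\,uv+a_\infty v^2,\qquad b\in\Lambda,\qquad y(1,0)=y_0,
\end{equation}
unique up to $v\mapsto-v$. Write $f^*\VV=U_1\otimes U_2$, and let
$\delta_j\ge0$ be the difference of the degrees of the two summands of $U_j$.
The summands of $f^*\VV$ have degrees $1+\frac12(\pm\delta_1\pm\delta_2)$.
These are non-negative integers, as $W\otimes\OO\to f^*\VV$ is generically
surjective. If $f^*\VV$ were $\OO(2)^2\oplus\OO^2$, then $\OO(2)^2$ would be
isotropic, and the kernel of $W\to H^0(\OO^2)$ would give a line on both $a_0$
and $a_\infty$. Two cases remain:
\[
(\delta_1,\delta_2)=(0,0),\ \eps=1\qquad\text{and}\qquad
(\delta_1,\delta_2)=(1,1),\ \eps=-1 .
\]

\smallskip
\emph{Step 2: at least $20$ conics have $\eps=1$.}
For a $4\times4$ matrix $g$ put $M=u+v\,gD$ and $b(g)=gD+Dg^t$. Suppose that
$g\in\SO(4)$ and $b(g)\in\Lambda$. Then $(M^tM,\det M)$ has the form
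(\ref{param}) and joins $p_0$ to $p_\infty$. By Step 1 it is a conic. The
matrix $M$ trivializes $f^*P$, so $\eps=1$. The parametrization determines
$g$: two choices of $M$ differ by a morphism $\PP^1\to\SO(4)$, which is
constant and equals $1$ at $v=0$. It is therefore enough to find $40$ such
matrices $g$.

The closure $\Gamma$ of $\SO(4)$ in the space $\PP^{16}$ with coordinates
$(g:z)$ has dimension $6$ and degree $40$ \cite{BBBKR}. We claim that the
linear projection
\[
\Gamma\dashrightarrow\PP\bigl(\Sym^2W^\vee/\langle1,D^2\rangle\bigr)=\PP^7,
\qquad(g:z)\mapsto b(g),
\]
has no base point. By Bertini's theorem, the preimage of the general line
defined by $\Lambda$ then consists of $40$ distinct points of $\SO(4)$.

On $\Gamma$ we have $g^tg=gg^t=z^2$. Suppose that $b(g)=\xi+\eta D^2$ with
scalars $\xi,\eta$. Then
\[
(\det M)^2=\prod_{j=1}^4\varphi_j,\qquad
\varphi_j=u(u+\xi v)+d_j^2\,v(\eta u+z^2v).
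\]
If $(\eta,z)\ne(0,0)$, the $\varphi_j$ are four distinct members of a pencil of
binary quadrics. If the pencil has no base point, they are pairwise coprime and
hence all squares; but such a pencil contains only two squares. If it has a
base point, the product is a fourth power times four distinct linear factors,
which is not a square.

So $\eta=z=0$. The non-zero matrix $J=gD$ then satisfies
\[
J+J^t=\xi,\qquad JJ^t=J^tJ=0,\qquad JD^{-2}J^t=0 .
\]
The first equation gives $\operatorname{rk}J\ge2$ (for $\xi=0$, because $J$ is
skew-symmetric). By the others, the image of $J^t$ is isotropic for both $1$
and $D^{-2}$. These quadrics have no common line, and the claim follows.

\smallskip
\emph{Step 3: at most $16$ conics have $\eps=-1$.}
For such a conic, $W\otimes\OO\to U_1\otimes U_2$ is a matrix
$\left(\begin{smallmatrix}\lambda&m\\ n&r\end{smallmatrix}\right)$ of linear
forms on $W$. Here $\lambda$ is constant, $m=m_0u+m_\infty v$,
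$n=n_0u+n_\infty v$, and $r$ is quadratic in $u,v$. On the plane
$\Pi=\{\lambda=0\}$ we get
\begin{equation}\label{restrict}
a_0=-m_0n_0,\qquad a_\infty=-m_\infty n_\infty,\qquad
b=-(m_0n_\infty+m_\infty n_0).
\end{equation}
Thus $\Pi$ is a point of the smooth quartic curve $C\subset\PP(W^\vee)$ of
planes tangent to both $a_0$ and $a_\infty$. The lines $m_0=0$ and
$m_\infty=0$ in $\Pi$ are cut out by a row of the matrix. So they lie in
rulings of $a_0$ and $a_\infty$ that depend only on $p_0$ and $p_\infty$.

Let $\QQ=(W^\vee\otimes\OO_C)/\OO_C(-1)$ be the bundle of linear forms on the
planes $\Pi\in C$. It has rank $3$ and degree $4$, so $\Sym^2\QQ$ has rank $6$
and degree $16$. The rulings define line subbundles
$\mathcal M_0,\mathcal N_0,\mathcal M_\infty,\mathcal N_\infty$ of $\QQ$,
spanned by the linear factors of $a_0|_\Pi$ and $a_\infty|_\Pi$. Both
$\mathcal M_0\otimes\mathcal N_0$ and
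$\mathcal M_\infty\otimes\mathcal N_\infty$ are trivial.

At each point of $C$, the spaces $\mathcal M_0+\mathcal M_\infty$ and
$\mathcal N_0+\mathcal N_\infty$ are two-dimensional, since $a_0$ and
$a_\infty$ share no line. They are distinct, since otherwise the two quadrics
would be tangent to each other. Therefore multiplication embeds
$(\mathcal M_0\oplus\mathcal M_\infty)\otimes
(\mathcal N_0\oplus\mathcal N_\infty)$
in $\Sym^2\QQ$ as a subbundle of rank $4$ and degree $0$. The quotient
$\mathcal K$ has rank $2$ and degree $16$, and it is generated by
$\Sym^2W^\vee/\langle a_0,a_\infty\rangle$. As $\Lambda$ is general, the map
\[
\bigl(\Lambda/\langle a_0,a_\infty\rangle\bigr)\otimes\OO_C\to\mathcal K
\]
vanishes nowhere and has rank one at no more than $16$ points.

By (\ref{restrict}), the plane $\Pi$ of our conic is one of these points, and
$b$ spans the kernel there. Let a second conic have the same plane and middle
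coefficient $b'$. Then $b'\equiv cb$ modulo $\langle a_0,a_\infty\rangle$ for
some $c$, while
\[
b'|_\Pi=-(t^{-1}m_0n_\infty+t\,m_\infty n_0)
\]
for some $t\in\C^*$. The four products $m_in_j$ are linearly independent, so
$b'=cb$ and $c=t=t^{-1}=\pm1$. The two conics coincide.

Altogether $n_\eps\ge20-16$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Each structure constant of the small product involves only one value of
$c_1(X)\cdot\beta$. Since $c_1(X)+kH$ is ample for large $k$, it involves only
finitely many classes of a given $H$-degree. We may therefore substitute
\[
\tau=0,\qquad q^{\bar\beta}\mapsto s^{H\cdot\beta}
\]
in (\ref{product}). This gives an algebra $A=(H^*(X,\C)[[s]],\circ)$, and it
suffices to show that $A[s^{-1}]$ is semisimple.

\begin{Lem}\label{structure}
\begin{enumerate}
\item The algebra $A$ is $\Z/2$-graded, with $s$ odd and $H^{2p}(X)$ of parity
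$p$.
\item We have $A/sA\cong\C[H]/(H^4)\times\C^{20}$, where the classes $H$ and
$\pt$ correspond to $(H,0)$ and $(H^3/2,0)$. The unit of the first factor is
even.
\end{enumerate}
\end{Lem}

We first deduce the theorem. By Hensel's lemma $A=B\times B'$, where $B'$ is
\'etale over $\C[[s]]$ and $B/sB=\C[H]/(H^4)$. The unit of $B$ is even, by the
uniqueness of lifts of idempotents. Let $h\in B$ be the component of $H$. Then
\[
B=\C[[s]][h]/(\Phi),\qquad \Phi=h^4+r_1h^3+r_2h^2+r_3h+r_4,
\]
where $r_k\in s\,\C[[s]]$ has parity $k$. In particular $r_1,r_3=O(s)$ and
$r_2,r_4=O(s^2)$. We must show that $\Phi$ has distinct roots.

If $r_3=cs+\dotsb$ with $c\ne0$, then $s^{-4/3}\Phi(s^{1/3}z)$ reduces to
$z^4+cz$ at $s=0$. If $r_3=O(s^3)$ and $r_4=cs^2+\dotsb$ with $c\neq0$, then
$s^{-2}\Phi(s^{1/2}z)$ reduces to $z^4+c$. In both cases the roots are
distinct. By parity, the only other possibility is
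\begin{equation}\label{bad}
r_k=O(s^k)\qquad\text{for }k=1,\dots,4,
\end{equation}
and we now exclude it.

Let $\theta=\int_X\colon A\to\C[[s]]$. Under (\ref{bad}), the relation
$\Phi(h)=0$ gives by induction
\begin{equation}\label{growth}
\theta(h^k)=O(s^{k-3})\qquad\text{for all }k\ge0 .
\end{equation}
Write the component of $\pt$ in $B$ as $\rho=\sum_{j=0}^3\rho_jh^j$. It is odd
and congruent to $h^3/2$ modulo $s$. So $\rho_j=O(s^{3-j})$ for $j\ge1$, and
$\rho_0$ is an odd series. The components of $H$ and $\pt$ in $B'$ are divisible
by $s$. Using (\ref{growth}) and $\theta(h^3)=2+O(s)$, we find
\[
0=\int_X\pt\cup\pt=\theta(\pt\circ\pt)=\theta(\rho^2)+O(s^2)=2\rho_0+O(s^2).
\]
As $\rho_0$ is odd, this forces $\rho_0=O(s^3)$. Now $\rho_j=O(s^{3-j})$ for all
$j$, and (\ref{growth}) yields $\theta(\rho^2h)=O(s^4)$. Adding the
contribution of $B'$, we get
\[
\theta(\pt\circ\pt\circ H)=O(s^3).
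\]
But by the divisor axiom, the coefficient of $s^2$ on the left is $2n_\eps$.
This contradicts Proposition \ref{count}, and proves the theorem.

\begin{proof}[Proof of the lemma]
(1) The involution $\iota$ acts trivially on $H^*(X,\C)$, so
$\langle a,b,c\rangle_{\iota_*\beta}=\langle a,b,c\rangle_\beta$. These numbers
vanish unless $c_1(X)\cdot\beta=|a|+|b|+|c|-3$. By Lemma \ref{eps}, the sum
$\sum_{H\cdot\beta=d}\eps(\beta)\langle a,b,c\rangle_\beta$ is then zero unless
$d\equiv|a|+|b|+|c|-3\pmod 2$. This is the assertion.

(2) Modulo $s$, only stable maps into one of the $E_i$ correct the cup product.
Hence $H\circ$ and $\pt\,\circ$ are cup products, and $E_i\circ E_j=0$ for
$i\ne j$. Fix $E=E_i$. The contribution of curves of bidegree $(k,k')$ is an
integral over the space of stable maps to $E$, against the Euler class of the
bundle with fibres $H^1(f^*\OO(-1,-1))$. By Lemma \ref{eps} it carries the sign
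$(-1)^{k'}$. For degree reasons, only $k+k'=1$ can contribute to $E\circ E$, and
only $k+k'\le2$ to $E\circ E^2$.

The bidegrees $(1,0)$ and $(0,1)$ cancel, because $\iota$ exchanges them. For
$k+k'=2$ we need $\langle E,E^2,E^2\rangle$. Here $E^2$ restricts to twice the
class of a point of $E$, and no curve of bidegree $(2,0)$ or $(0,2)$ connects
two general points. Stable maps of bidegree $(1,1)$ form the linear system
$\PP^3$, and those through two general points form a line in it. On the
universal curve $\mathcal C\subset E\times\PP^3$ we have
\[
0\to\OO(-2,-2)\boxtimes\OO(-1)\to\OO(-1,-1)\boxtimes\OO
\to\OO_{\mathcal C}(-1,-1)\to0 .
\]
So the obstruction bundle is $\OO_{\PP^3}(-1)$, and
$\langle E,E^2,E^2\rangle_{(1,1)}=(-2)\cdot4\cdot(-1)=8$. Taking the sign and
$\int E^3=2$ into account, we obtain modulo $s$
\[
E\circ E=E^2,\qquad E\circ E^2=2\,\pt-4E,\qquad E^2\circ E^2=-4E^2 .
\]

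Thus the $e_i=-E_i^2/4$ are orthogonal idempotents that annihilate $H$. The
element $E_i\circ E_i^2$ of the factor $e_i(A/sA)$ is independent of $e_i$ and
has square $-64e_i$, so this factor contains $\C\times\C$. The factor with unit
$1-\sum e_i$ contains $\C[H]/(H^4)$. Since $4+2\cdot10=24$, all these
inclusions are equalities.
\end{proof}

\subsection{Results on blow-ups and conic bundles}

From here to the end of section \ref{proofconic} we use the ordinary product.
The generic algebra is a product of local algebras, its \emph{local factors}.
A point has one local factor, $\PP^1$ has two of dimension one, and a curve of
positive genus has a single one, of dimension two.

Iritani's theorem \cite[Corollary 1.2]{Ir} identifies the quantum cohomology
of a blow-up with a product, after an extension of scalars and an invertible
change of variables. We need only its consequence at the generic point of the
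even part (compare \cite{KKPY}).

\begin{Thm}[Iritani]\label{Iritani}
Let $\tilde X$ be the blow-up of $X$ along a smooth connected subvariety $Y$ of
codimension $c\ge2$. The dimensions of the local factors of $\tilde X$ are
those of $X$, together with $c-1$ copies of those of $Y$.
\end{Thm}

A conic bundle $\pi\colon Y\to S$ is \emph{standard} if $Y$ is a smooth
projective threefold, $S$ is a smooth projective surface, and $\pi$ is flat of
relative Picard number one. We denote its discriminant curve by $\Delta$. The
following facts are classical; see \cite{AM,Sa,Sh} and the survey \cite{Pr}.

\begin{Thm}\label{classical}
Every threefold conic bundle over a rational surface is birational to a
standard one. Let $\pi\colon Y\to S$ be standard, with $S$ rational.
\begin{enumerate}
\item The curve $\Delta$ is nodal, and each of its smooth rational components
meets the rest of $\Delta$ in at least two points. Numerically,
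$-\pi_*K_Y^2=4K_S+\Delta$.
\item If $\sigma\colon S\to S'$ contracts a $(-1)$-curve and $\sigma_*\Delta$ is
nodal, then $Y$ is birational to a standard conic bundle over $S'$ with
discriminant $\sigma_*\Delta$.
\item Suppose that $S$ is $\PP^2$ or a Hirzebruch surface, that
$|2K_S+\Delta|$ is empty, and that the intermediate Jacobian $J(Y)$ is a
product of Jacobians of curves as a polarized variety. Then $Y$ is rational.
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem \ref{conic}}\label{proofconic}

A homogeneity argument in \cite{KKPY} shows that the quantum cohomology of a
variety with nef canonical class does not split. We apply a similar argument
to one half of the quantum cohomology of a conic bundle, where $K_S+\Delta/2$
plays the part of the canonical class.

\begin{Lem}\label{nef}
Let $\pi\colon Y\to S$ be a standard conic bundle over a rational surface, with
$2K_S+\Delta$ nef. Then $Y$ has a local factor of dimension
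$\dim H^*(S,\C)\ge3$.
\end{Lem}

Again we first deduce the theorem. Under the blow-up of a curve of positive
genus in a rationally connected threefold, the number of non-reduced local
factors grows by one, and so does the number of indecomposable factors of the
polarized intermediate Jacobian \cite{CG}. Blow-ups of points and rational
curves change neither number. By weak factorization \cite{AKMW}, their
difference is a birational invariant. It is zero for $\PP^3$. So a rational
threefold with $b_3=0$ has generically semisimple quantum cohomology.

Conversely, let $X$ be birational to a conic bundle and have generically
semisimple quantum cohomology. Then $b_3(X)=0$, and $X$ is rationally connected
by an observation of Galkin \cite[Proposition 2.2]{LZZ}. Hence $X$ is
birational to a standard conic bundle $Y\to S$ over a rational surface. Choose
it with the Picard number of $S$ minimal. By Theorem \ref{Iritani} and weak
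factorization, all local factors of $Y$ have dimension at most two. By the
lemma, $K_S+\Delta/2$ is negative on some extremal ray.

Suppose that this ray is spanned by an irreducible curve $C$ with $C^2<0$. If
$C\not\subset\Delta$, then $\Delta\cdot C\ge0$. If $C\subset\Delta$, then
$(K_S+\Delta)\cdot C\ge0$ by Theorem \ref{classical}(1). In both cases
$K_S\cdot C<0$, so $C$ is a $(-1)$-curve with $\Delta\cdot C\le1$. Its
contraction takes $\Delta$ to a nodal curve: when $C\subset\Delta$, it meets
the rest of $\Delta$ in exactly two points. By Theorem \ref{classical}(2), this
contradicts minimality.

Thus $S$ is $\PP^2$ or a Hirzebruch surface, and $2K_S+\Delta$ is negative on a
covering family of curves. Moreover $J(Y)$ is a product of Jacobians by
\cite{CG}, because $J(X)=0$. By Theorem \ref{classical}(3), $X$ is rational.

\begin{proof}[Proof of the lemma]
Put $\kappa=-K_{Y/S}$ and $H_S=\pi^*H^*(S,\C)$, so that
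\[
H^{\ev}(Y,\C)=H_S\oplus\kappa H_S .
\]
Let $p\in H_S$ be the class of a fibre. Let $x_0$ and $x$ be the coordinates
dual to $1$ and $p$, and let $t=(t_a)$ be those dual to a basis of
$\kappa H^{\ge2}(S)$. A curve class is determined modulo torsion by
$\pi_*\beta$ and $\kappa\cdot\beta$, and we write its monomial as
$Q^{\pi_*\beta}q^{\kappa\cdot\beta}$. Fix an ample divisor $\omega$ on $S$,
give $Q^\gamma t^n$ the \emph{order} $\omega\cdot\gamma+\sum n_a$, and let
\[
R=\C[q^{\pm1},x_0,x][[t,Q]]
\]
be the corresponding completion. Let $\m$ be the ideal of elements of positive
order.

The structure constants of $Y$ lie in $R$. Indeed, curves of a fixed class in
$S$ pass through a bounded number of general points. So the coefficient of
$Q^\gamma t^n$ is polynomial in $x$, and the dimension axiom determines the
power of $q$ in each term. We may thus study the generic algebra through
$T=R\otimes H^{\ev}(Y)$.

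\smallskip
\emph{The product modulo $\m$.}
Only curves in fibres contribute, so the product is $H_S$-linear. It does not
depend on $x$. For an insertion of $p$ confines the curve to a general fibre,
on which $\kappa$ has degree two and all classes in $H^{\ge4}(Y)$ vanish;
whereas if all other insertions are divisors, the dimension axiom requires
$\kappa\cdot\beta=1$.

By Theorem \ref{classical}(1) we have $\pi_*\kappa^2=-\Delta$. Hence
$\kappa^2=-\frac12\Delta\kappa+bp$ for some number $b$. The curves in fibres
with $\kappa\cdot\beta=1$ are the lines in singular fibres. They form a family
of the expected dimension one, which is generically smooth since the general
line has normal bundle $\OO\oplus\OO(-1)$, and they sweep out $\pi^*\Delta$
once. Through a general point of $Y$ there passes one fibre, with trivial
normal bundle. Therefore
\[
\kappa\circ\kappa\equiv-\tfrac12\Delta\kappa+bp+q\Delta+4q^2\pmod{\m}.
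\]
This says $(\kappa-\kappa_+)\circ(\kappa-\kappa_-)\equiv0$, where
\[
\kappa_+=2q+cp,\qquad\kappa_-=-2q-\tfrac12\Delta-cp,\qquad c=\frac{b}{4q} .
\]
The difference $\kappa_+-\kappa_-$ is invertible. Lifting idempotents, we obtain
a decomposition of algebras $T=T_+\times T_-$, with $\kappa\equiv\kappa_\pm$ in
$T_\pm/\m T_\pm$. The projection $R\otimes H_S\to T_-$ is an isomorphism modulo
$\m$, hence an isomorphism. For $v\in T$, let $v_S\in R\otimes H_S$ be the
element with $v-v_S\in T_+$. As $c_1(Y)=\kappa-K_S$, we have
\begin{equation}\label{EulerS}
\EE_S\equiv(x_0-2q)\cdot1-(K_S+\tfrac12\Delta)-(x+c)\,p\pmod{\m}.
\end{equation}

\smallskip
\emph{The eigenvalues on $T_-$.}
Over an algebraic closure of the fraction field of $R$, let $\chi_j$ be the
characters of the local factors of $T_-$. Let $n_j$ be their dimensions and
$\Pi_j$ the projectors onto them. Put $U=\EE\circ$ and $u_j=\chi_j(\EE)$, so
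that $n_ju_j=\tr(\Pi_jU)$. We claim that
\begin{equation}\label{du}
\partial_vu_j=\chi_j(v)\qquad\text{for all }v\in T .
\end{equation}
By linearity we may take $v\in H^{\ev}(Y)$. The derivative of the projector
$\Pi_j$ is off-diagonal with respect to $\Pi_j$, and $U$ commutes with $\Pi_j$.
So $\tr((\partial_v\Pi_j)U)=0$. Since $v\circ$ also commutes with $\Pi_j$,
identity (\ref{flat}) gives $\tr(\Pi_j\,\partial_vU)=n_j\chi_j(v)$. This proves
(\ref{du}).

Let $\bar u=\tr(U|_{T_-})/\operatorname{rk}T_-$, and for $k\ge1$ set
\[
f=\tr\bigl((U-\bar u)^k|_{T_-}\bigr)=\sum_jn_j(u_j-\bar u)^k\in R .
\]
By (\ref{du}), $f$ is independent of $x_0$, is annihilated by all vector fields
in $T_+$, and satisfies $\partial_\EE f=kf$. In particular
$\partial_vf=\partial_{v_S}f$ for all $v$.

Suppose that $f\ne0$, and let $f_0$ be its part of lowest order. Vector fields
in $R\otimes H_S$ do not lower the order. Taking $v=\partial/\partial t_a$, we
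see that $f_0$ is independent of $t$, so
$f_0=\sum\phi_\gamma(q,x)\,Q^\gamma$. Taking $v=\EE$ and using
(\ref{EulerS}), we get
\[
-\bigl((K_S+\tfrac12\Delta)\cdot\gamma\bigr)\phi_\gamma
-(x+c)\frac{\partial\phi_\gamma}{\partial x}=k\,\phi_\gamma .
\]
Choose $\gamma$ with $\phi_\gamma\ne0$ and compare leading coefficients in $x$.
Since $\gamma$ is effective,
\[
k=-(K_S+\tfrac12\Delta)\cdot\gamma-\deg_x\phi_\gamma\le0,
\]
a contradiction. So $f=0$ for every $k\ge1$, and all $u_j$ equal $\bar u$. By
(\ref{du}) all $\chi_j$ coincide. Hence $T_-$ gives a single local factor, of
dimension $\dim H_S$.
\end{proof}

\subsection{Further Questions}

The opposite phenomenon to ours would be a variety that is semisimple on the
component of the identity and nowhere semisimple on another component. We know
no example. The fourfolds of \cite{LZZ} are the first cases to examine.

Theorem \ref{conic} does not cover all Mori fibre spaces. Does ordinary
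semisimplicity imply rationality for every threefold? Theorem \ref{main} shows
that a proof must use some property of the B-field $\eps=1$ that fails for
other B-fields.

Finally, we have not computed the Stokes matrix of $(X,\eps)$. One expects it
to be, up to mutation, the Gram matrix of the twisted exceptional collection
recalled below.

\section{Exceptional systems and Dubrovin's conjecture}\label{Dubrovin}

\subsection{Exceptional systems and torsion}

An \emph{exceptional system}, or full exceptional collection, in a $\C$-linear
triangulated category is a generating sequence of objects $G_1,\dots,G_N$ with
$\mathbf R\!\Hom(G_i,G_i)=\C$ and $\mathbf R\!\Hom(G_i,G_j)=0$ for $i>j$. The
following obstruction is well known.

\begin{Lem}\label{obstruction}
Let $X$ be a smooth projective threefold with $H^3(X,\Z)\ne0$. Then
$D^b(X\times\PP^m)$ has no exceptional system, for any $m\ge0$.
\end{Lem}

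\begin{proof}
An exceptional system expresses the class of the diagonal as a sum of exterior
products of classes in $K^0$. The identity of the topological $K$-group $K^1$
then factors through copies of $K^1(\mathrm{point})=0$. On the other hand, in
the Atiyah--Hirzebruch spectral sequence of $X$, the differential $H^0\to H^3$
is zero, and so is $H^3\to H^6=\Z$, because it has torsion image. Hence
$K^1(X)\neq0$, and this group is a direct summand of $K^1(X\times\PP^m)$.
\end{proof}

\subsection{Dubrovin's conjecture}

Assume that $H^2(X,\OO_X)=0$. A B-field $\eps\in H^2(X,\C^*)$ then has an image
$\alpha_\eps$ in $\Br(X)$, which is the torsion subgroup of $H^3(X,\Z)$. In
mirror symmetry one attaches to $\eps$ the derived category
$D^b(X,\alpha_\eps)$ of twisted sheaves (see e.g.\ \cite{KO}). This suggests
the following form of the conjecture. For $\eps=1$ it is the form in
\cite{Ba}.

\begin{Con}\label{twisted}
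The quantum cohomology of $(X,\eps)$ is generically semisimple if and only if
$D^b(X,\alpha_\eps)$ has an exceptional system.
\end{Con}

For the Artin--Mumford threefold and its non-zero Brauer class $\alpha$,
Addington and Elmanto \cite[section 3.2]{AE} prove that $D^b(X,\alpha)$ has an
exceptional system of length $24$. Combining this with Lemma \ref{obstruction}
and our two theorems gives:

\begin{Cor}
Conjecture \ref{twisted} holds for the Artin--Mumford threefold and every
B-field. Both of its conditions are satisfied if $\alpha_\eps\neq0$, and
neither is satisfied if $\alpha_\eps=0$.
\end{Cor}

\subsection{Products}

Behrend's product formula \cite{Beh} is an identity of virtual classes, so it
respects integral curve classes. It shows that the small quantum cohomology of
$X\times\PP^m$, with a B-field pulled back from $X$, is the tensor product of
those of the factors. By Theorem \ref{main} and Lemma \ref{obstruction}, the
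twist in Conjecture \ref{twisted} is therefore needed in every dimension from
three on:

\begin{Cor}
For every $n\ge3$ there is a smooth projective variety of dimension $n$ whose
small quantum cohomology is generically semisimple for some B-field, but which
has no exceptional system and is not stably rational.
\end{Cor}

\end{document}
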